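\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
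\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The spin Hall effect of light for general wave packets\\ up to the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider electromagnetic wave packets of arbitrary shape and polarisation in an isotropic, inhomogeneous medium. We prove that the energy centroid, the momentum and three tensors of second moments, one of them built from the Maxwell stress, obey a closed autonomous system of ordinary differential equations in which the helicity is a parameter. The system holds up to the Ehrenfest time of the central ray. This range is optimal up to an additive constant, and the order of the error is optimal. We also compute the separation of two packets with opposite circular polarisations, and we follow the centroid for all times when the ray leaves the inhomogeneous region. This improves a theorem of Collingbourne, Oancea and Sbierski, which treats Gaussian packets on bounded time intervals.
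\end{abstract}

\tableofcontents

\section{Introduction}

A circularly polarised light pulse crossing a region of variable refractive index $\n$ leaves the ray of geometric optics by a distance comparable to its wavelength, to a side that depends on its handedness. This is the spin Hall effect of light. It was predicted in \cite{LZ,OMN,BB} and measured in \cite{HK,BNKH}. For frequency $\omega$, helicity $s=\pm1$ and momentum $p$ normalised by $|p|=\n$, the prediction is that the velocity acquires the extra term
\begin{equation}\label{eq:anom}
\frac{s}{\omega\,\n^3}\,\nabla\ln\n\times p .
\end{equation}

In the physics literature, \eqref{eq:anom} is obtained from the Berry phase of the polarisation or from a classical model of a spinning particle \cite{OMN,BB,DHH}; a recent account is \cite{KB}. Beams with a vortex are expected to show a similar effect \cite{Bl}. Another approach starts from the conservation of energy and momentum and truncates the resulting multipole expansion \cite{HO}. These arguments do not come with error estimates.

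On the rigorous side, De Nittis and Lein \cite{DL}, building on \cite{ST}, proved an Egorov theorem with first order corrections for photonic crystals. It holds on bounded time intervals and requires a non-degenerate band, whereas in an isotropic medium the two polarisations are degenerate. For the Schr\"odinger equation with a periodic potential, Watson, Lu and Weinstein \cite{WLW} treated general envelopes on logarithmic time scales, by coupling the centre of the packet to a partial differential equation for its envelope.

The closest work is that of Collingbourne, Oancea and Sbierski \cite{COS}. For Gaussian beam solutions of Maxwell's equations, of width $\omega^{-1/2}$, they derived ordinary differential equations for the energy centroid, the linear and angular momentum and the quadrupole moment. The error is $\cO(\omega^{-2})$ on each fixed time interval. Their system is not autonomous: the quadrupole moment is driven by the solution of a Riccati equation that belongs to the Gaussian ansatz.

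\subsection{Discussion of main results}

We remove the Gaussian ansatz, the external forcing and the restriction to bounded times. Let $\bE$, $\bX$, $\bP$ and $\bQ$ be the energy, the energy centroid, the momentum and the quadrupole moment. We add three quantities, defined in Section~\ref{sec:moments}: the first moment $\bM$ of the momentum density, whose antisymmetric part is the angular momentum, an integral $\bT$ of the Maxwell stress, and the initial helicity $\bH$. With $v=1/\n$ and $\ell=\ln\n$, the system is
\begin{subequations}\label{eq:sys}
\begin{align}
\bE\,\dot\bX^i&=v^2\,\bP^i+\bM^{ji}\nabla_j(v^2)+\frac1{2\bE}\,\bP^i\,\bQ^{jl}\nabla_j\nabla_l(v^2),\label{eq:sysX}\\
\dot\bP_i&=\bE\,\nabla_i\ell+\frac12\,\bQ^{jl}\nabla_i\nabla_j\nabla_l\ell,\label{eq:sysP}\\
\dot\bQ^{ij}&=2v^2\,\bM^{(ij)}+\frac2{\bE}\,\bP^{(i}\bQ^{j)l}\nabla_l(v^2),\label{eq:sysQ}\\
\dot\bM^{ij}&=v^2\,\bT^{ij}+\frac1{\bE}\,\bP^i\,\bM^{lj}\nabla_l(v^2)+\bQ^{il}\nabla_l\nabla^j\ell,\label{eq:sysM}\\
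\dot\bT^{ij}&=2\,\bM^{l(i}\nabla^{j)}\nabla_l\ell+\bH\,\Xi^{ij}(\bX,\bP/\bE).\label{eq:sysT}
\end{align}
\end{subequations}
All coefficients are evaluated at $\bX(t)$, and $\Xi$ is the symmetric matrix
\begin{equation}\label{eq:Xi}
\Xi(x,p)=\sym\big[(p\times)\,\nabla^2v\,(1-v^2pp^T)\big].
\end{equation}

Our packets are concentrated in position and direction on a scale $\kappa=\omega^{-\theta}$, where $0<\theta\le\frac12$. They may carry vortices, their polarisation may vary across the packet, and they may be only a few wavelengths long. Suppose that the linearised flow along the central ray grows at most like $\ee^{\lambda t}$. We prove the following.
\begin{itemize}
\item The system \eqref{eq:sys} holds for $0\le t\le\lambda^{-1}\ln(1/\kappa)-C$ with error $\cO\big((\kappa\ee^{\lambda t})^3\big)$. The exponent improves to $4$ if the envelope is even or odd to leading order (Theorem~\ref{thm:main}). The latter class contains the data of \cite{COS}, for which the error becomes $\cO(\omega^{-2}\ee^{4\lambda t})$.
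\item The exponents $3$ and $4$ are optimal, and the description can fail a bounded time after the Ehrenfest time $\lambda^{-1}\ln(1/\kappa)$ (Proposition~\ref{prop:sharp}).
\item Two packets with the same envelope and opposite circular polarisations separate according to the Jacobi equation with forcing \eqref{eq:anom}, whatever the envelope (Theorem~\ref{thm:hall}).
\item If the ray escapes into a homogeneous half-space, the centroid and the momentum are described for all $t\ge0$ (Theorem~\ref{thm:global}).
\end{itemize}
If the linearised flow grows only polynomially, the system holds for times up to a power of $\omega$. We do not claim that this power is optimal.

\subsection{Overview of the proof}

We do not construct approximate solutions. The positive frequency part of the electric field solves a half-wave equation whose principal symbol is scalar and whose subprincipal symbol depends only on $\n$. This gives two transport equations in phase space, for the energy and for the helicity. We then express the densities of energy, momentum and stress through these two distributions. The spin terms that appear are analogues of Belinfante's correction \cite{Be} and of terms known in chiral kinetic theory \cite{CSS}.

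For long times we follow the idea of Bouzouina and Robert \cite{BR} of tracking the growth of the derivatives of transported observables. Its extension to general systems \cite{As} reaches about half of the scalar Ehrenfest time, and both results use a global bound on the expansion rate. Here only scalar observables need to be transported. A positive commutator argument in the manner of H\"ormander \cite{Ho} confines the packet to a thin tube around the ray, and outside this tube we replace the ray flow by its linearisation. As a result only the expansion rate of the central ray enters, without loss. The system \eqref{eq:sys} then follows by Taylor expansion. The gain from parity is familiar for Gaussian packets in quantum mechanics \cite{Oh}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:pos} derives the transport equations and the formulas for the densities. Initial data are treated in Section~\ref{sec:data} and long times in Section~\ref{sec:long}. The main results are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} lists the facts from semiclassical analysis that we use.

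\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

\begin{itemize}
\item The permittivity $\varepsilon$ and the permeability $\mu$ are smooth functions on $\R^3$, bounded with all derivatives and bounded below by a positive constant. We put $\n=\sqrt{\varepsilon\mu}$, $v=1/\n$ and $\ell=\ln\n$.
\item Indices are moved with the Euclidean metric, repeated indices are summed, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. We write $A:B=A_{ij}B_{ij}$, and $(a\times)$ is the matrix of $b\mapsto a\times b$. Thus $(a\times)(b\times)=ba^T-a\cdot b$.
\item We put $h=1/\omega$ and $D=-\ii\nabla$. The norm $\|\cdot\|$ and the product $\av{\cdot,\cdot}$, antilinear in the first entry, are those of $L^2(\R^3)$.
\item $\cO(\eta^\infty)$ means $\cO(\eta^j)$ for every $j$. A function vanishes to order $j$ if its derivatives of order less than $j$ vanish.
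\item The Weyl quantisation $\Op$ and the symbol classes $S_L$ are defined in Appendix~\ref{app}.
\end{itemize}

\subsection{Maxwell's equations in an inhomogeneous medium}

The equations are
\begin{equation}\label{eq:max}
\varepsilon\dot E=\curl H,\qquad \mu\dot H=-\curl E,\qquad \nabla\cdot(\varepsilon E)=\nabla\cdot(\mu H)=0 .
\end{equation}
For $\Psi=(\sqrt\varepsilon E,\sqrt\mu H)$ the first two read
\[
\ii h\dot\Psi=\cM\Psi,\qquad \cM=\begin{pmatrix}0&\cC^*\\ \cC&0\end{pmatrix},\qquad \cC=\mu^{-1/2}(hD\times)\,\varepsilon^{-1/2}.
\]
The operator $\cM$ is self-adjoint on $L^2(\R^3,\C^6)$, and fields in its range satisfy the constraints. The projection onto positive frequencies is $\Pi_+=1_{(0,\infty)}(\cM)$.

\subsection{Energy, momentum, stress and helicity}\label{sec:moments}

The densities of energy, momentum and stress are
\[
\cE=\tfrac12(\varepsilon|E|^2+\mu|H|^2),\qquad \cS=\n^2E\times H,\qquad \cT_{ij}=\cE\delta_{ij}-\varepsilon E_iE_j-\mu H_iH_j .
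\]
By \eqref{eq:max} they satisfy
\begin{equation}\label{eq:balance}
\dot\cE+\nabla\cdot(v^2\cS)=0,\qquad
\dot\cS+\nabla\cdot\cT=\cE\,\nabla\ell+\tfrac14(\varepsilon|E|^2-\mu|H|^2)\nabla\ln(\varepsilon/\mu).
\end{equation}
Since $|v^2\cS|\le v\cE$, energy travels with speed at most $v_*=\sup v$. For a solution of compact spatial support we set
\begin{gather*}
\bE=\int\cE\,dx,\qquad \bX=\frac1\bE\int x\,\cE\,dx,\qquad \bP=\int\cS\,dx,\qquad
\bQ^{ij}=\int(x-\bX)^i(x-\bX)^j\cE\,dx,\\
\bM^{ij}=\int(x-\bX)^i\cS^j\,dx,\qquad \bT^{ij}=\int\n^2\cT^{ij}\,dx-\frac{\bP^i\bP^j}{\bE}.
\end{gather*}
The helicity is the constant
\begin{equation}\label{eq:H}
\bH=\av{\sqrt{\n\varepsilon}\,E,\ \curl(-\Delta)^{-1}(\sqrt{\n\varepsilon}\,E)}\big|_{t=0}.
\end{equation}
We collect the dynamical quantities in
\[
Z=(\bX,\bP/\bE)\in\R^6,\qquad G=\frac1\bE\begin{pmatrix}\bQ&\bM\\ \bM^T&\bT\end{pmatrix}.
\]

\subsection{Optical geometry}

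Write $z=(x,p)\in\R^6$ and define the vector fields
\[
V=(v^2p,\ \nabla\ell),\qquad W=(v^3\,\nabla\ell\times p,\ 0).
\]
We also let them act on functions, and we write $V'$, $V''$ for derivatives in $z$. Both are tangent to $\Sigma=\{|p|=\n(x)\}$. The integral curves of $V$ in $\Sigma$ are the rays, that is, the unit speed geodesics of the metric $\n^2dx^2$. The system \eqref{eq:sys} can be written as
\begin{equation}\label{eq:compact}
\dot Z=V(Z)+\tfrac12V''(Z):G,\qquad
\dot G=V'(Z)G+GV'(Z)^T+\frac{\bH}{\bE}\begin{pmatrix}0&0\\0&\Xi(Z)\end{pmatrix}.
\end{equation}

Fix $z_0=(x_0,p_0)\in\Sigma$ and let $\gamma(t)=(x(t),p(t))$ be the ray starting there. Let $F(t,s)$ be the propagator of the Jacobi equation $\dot y=V'(\gamma(t))y$, and let $Y=(Y_x,Y_p)$ solve
\begin{equation}\label{eq:Y}
\dot Y=V'(\gamma(t))\,Y+W(\gamma(t)),\qquad Y(0)=0 .
\end{equation}

\section{Main results}\label{sec:main}

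Fix $0<\theta\le\frac12$ and put $\kappa=\omega^{-\theta}$, so that $h\le\kappa^2$.

\begin{definition}\label{def:data}
A family $f=f_\omega$ of scalar or vector valued functions on $\R^3$ is a \emph{profile} if
\begin{enumerate}
\item $\|(x-x_0)^\alpha(p_0\times hD)^\beta f\|=\cO(\kappa^{|\alpha|+|\beta|})$ for all multi-indices $\alpha,\beta$;
\item $\|f-1_\cK(hD)f\|=\cO(h^\infty)$ for some compact set $\cK\subset\{\xi:\xi\cdot p_0>0\}$.
\end{enumerate}
It is \emph{symmetric}, with carrier $\xi_0\in(0,\infty)p_0$, if $f(x)=\ee^{\ii\omega\xi_0\cdot(x-x_0)}f_0(x-x_0)$, where
\[
\|x^\alpha(hD)^\beta f_0\|=\cO(\kappa^{|\alpha|+|\beta|})\quad\text{for all }\alpha,\beta,\qquad \|f_0(-\,\cdot)\mp f_0\|=\cO(\kappa)\quad\text{for one sign.}
\]
\emph{Wave packet initial data} are smooth real data for \eqref{eq:max}, supported in a fixed compact set and with energy bounded away from zero, such that for some $\C^6$-valued profile $f$
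\[
\Psi(0)=\sqrt2\,\Re\Pi_+f+\cO_{L^2}(\omega^{-2}).
\]
We put $k=4$ if $f$ is symmetric and $k=3$ otherwise.
\end{definition}

For example, $\kappa^{-3/2}\ee^{\ii\omega p_0\cdot(x-x_0)}\mathsf g((x-x_0)/\kappa)$ is a profile for every Schwartz function $\mathsf g$. It is symmetric if $\mathsf g$ is even or odd, as for Hermite--Gauss and Laguerre--Gauss envelopes.

\begin{proposition}\label{prop:data}
Every $\C^6$-valued profile with $\|\Pi_+f\|$ bounded away from zero is, for large $\omega$, the profile of wave packet initial data. The Gaussian beam data of \cite[Definition 3.1]{COS} are wave packet initial data with $\kappa=\omega^{-1/2}$ and $k=4$.
\end{proposition}

Let $\lambda_*=1+\sup_\Sigma|V'|$. Given $T>0$, choose $K\ge1$ and $0<\lambda\le\lambda_*$ with
\begin{equation}\label{eq:growth}
|F(t,s)|\le K\ee^{\lambda(t-s)}\qquad(0\le s\le t\le T).
\end{equation}
This is no restriction on the ray, since $K=1$, $\lambda=\lambda_*$ is always possible. The numbers $T,K,\lambda$ may depend on $\omega$. Put
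\[
\Gamma=\frac{K^2}{\min(\lambda,1)},\qquad \delta(t)=\Gamma^4\kappa\,\ee^{\lambda t}.
\]

\begin{theorem}\label{thm:main}
Consider the solution of \eqref{eq:max} with wave packet initial data. There is $c_0>0$ such that the following holds for $0\le t\le T$ whenever $\delta(T)\le c_0$.
\begin{enumerate}
\item Equations \eqref{eq:sysX}--\eqref{eq:sysM} hold with error $\cO(\delta(t)^k)$. So does \eqref{eq:sysT}, with $\bT$ replaced by a function $\tilde\bT=\bT+\cO(\delta(t)^4)$.
\item The exact solution $(Z^*,G^*)$ of \eqref{eq:compact} with initial value $(Z(0),G(0))$ exists on $[0,T]$, and
\[
|Z(t)-Z^*(t)|+|G(t)-G^*(t)|=\cO(\delta(t)^k).
\]
\end{enumerate}
The number $c_0$ and the implicit constants depend only on the medium and on the constants in Definition~\ref{def:data}. They do not depend on $\omega$, $t$, $T$, $K$ or $\lambda$.
\end{theorem}

The function $\tilde\bT$ is needed because $\dot\bT$ involves derivatives of the field, and the remainder in the data is controlled only in $L^2$.

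\begin{remark}[Time scales]
For fixed $T$ the error is $\cO(\kappa^k)$. In this case the global bounds on the derivatives of $\varepsilon$ and $\mu$ can be arranged by changing the medium outside a large ball. If \eqref{eq:growth} holds for all $T$ with fixed $K$ and $\lambda$, we may take $T=\lambda^{-1}\ln(1/\kappa)-C$. If $|F(t,s)|\le C(1+t)^q$, the choice $K=C(1+T)^q$, $\lambda=1/(1+T)$ gives $\delta=\cO(\kappa(1+T)^{8q+4})$.
\end{remark}

\begin{remark}[Comparison with \cite{COS}]
The angular momentum is $\mathbb J_i=\epsilon_{ijl}\bM^{jl}$. Solving \eqref{eq:sysQ} for $\bM^{(ij)}$ and inserting the result in \eqref{eq:sysX} gives the equation for $\dot\bX$ in the main theorem of \cite{COS}. The antisymmetric part of \eqref{eq:sysM} gives the equation for $\dot{\mathbb J}$. The Riccati forcing is replaced by \eqref{eq:sysQ}--\eqref{eq:sysT}.

The factor $\frac12$ in \eqref{eq:sysP}, a Taylor coefficient, is missing in \cite{COS}. To confirm it, let $\varepsilon=\mu$ and $\ell=\mathrm{const}+x_1^3/3$ on the support of the field. Then \eqref{eq:balance} gives $\dot\bP_1=\bE\bX_1^2+\bQ_{11}$ exactly, while $\bQ^{jl}\nabla_1\nabla_j\nabla_l\ell=2\bQ_{11}$.
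\end{remark}

\begin{proposition}[Optimality]\label{prop:sharp}
Let $0<\theta\le\frac12$.
\begin{enumerate}
\item For $k=3$ and for $k=4$ there are a medium and data for which the two sides of \eqref{eq:sysP} differ at $t=0$ by at least $c\kappa^k$, with $c>0$, for all large $\omega$.
\item There are a medium, a ray satisfying \eqref{eq:growth} for all $T$ with $\lambda=1$ and a fixed $K$, and symmetric data, such that for all large $\omega$ we have $|\bX(t)-\bX^*(t)|\ge1$ at some $t\le\ln(1/\kappa)+C$.
\end{enumerate}
\end{proposition}

We turn to the spin Hall effect. Let $\mathbf a_+$ and $\mathbf a_-=\overline{\mathbf a_+}$ be unit vectors with $\ii p_0\times\mathbf a_\pm=\pm|p_0|\mathbf a_\pm$, and let $g$ be a scalar profile with $\|g\|=1$. We call two wave packets with the profiles $f_\pm=(2g\,\mathbf a_\pm,0)$ a \emph{circularly polarised pair}.

\begin{theorem}\label{thm:hall}
For a circularly polarised pair, put $\mathfrak s=\bH_+/\bE_+-\bH_-/\bE_-$. In the range of Theorem~\ref{thm:main},
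\begin{equation}\label{eq:hall}
Z_+(t)-Z_-(t)=\mathfrak s\,Y(t)+\cO\Big(\frac{\delta(t)^{k-1}}{\omega\kappa}+\delta(t)^\infty\Big).
\end{equation}
The number $\mathfrak s$ is comparable to $\omega^{-1}$. If $g$ is symmetric with carrier $p_0$, then $\mathfrak s=2\omega^{-1}(1+\cO(\kappa^2))$.
\end{theorem}

For fixed $t$ the error is $\cO(\omega^{-1}\kappa^{k-2})$. So the formula applies also to wide packets, whose shape can move each centroid by much more than $\omega^{-1}$. If $K$ and $\lambda$ are fixed and $|Y(t)|$ grows like $\ee^{\lambda t}$, the relative error is $\cO(\delta^{k-2})$ up to any fixed fraction, less than one, of the Ehrenfest time.

\begin{theorem}\label{thm:global}
Suppose that $\varepsilon$ and $\mu$ are constant on a half-space $\Omega=\{x\cdot\mathbf n>c\}$, and that $x(T_0)\in\Omega$ and $p(T_0)\cdot\mathbf n>0$ for some $T_0$. Put $|(x,p)|_t=|x|/(1+t)+|p|$. Then for large $\omega$, uniformly in $t\ge0$,
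\[
|Z(t)-Z^*(t)|_t=\cO(\kappa^k),\qquad |Z_+(t)-Z_-(t)-\mathfrak sY(t)|_t=\cO(\omega^{-1}\kappa^{k-2}),
\]
for a wave packet and for a circularly polarised pair respectively. Moreover $\bE\dot\bX=v^2\bP+\cO(\omega^{-2})$ for $t\ge T_0$.
\end{theorem}

\begin{remark}[A spherical lens]
Let $\n$ be radial, with $\varepsilon=\mu=1$ outside a ball. Suppose that the ray starts outside the ball with $\mathbf L=x_0\times p_0\ne0$, and leaves it deflected by the angle $\Theta$. On $\Sigma$, the flow of $V+sW$ conserves $x\times p+sp/\n$, as differentiation shows (see also \cite{OMN,DHH}). Taking the derivative at $s=0$ gives $Y_x\times p+x\times Y_p+p=p_0$ after the exit. The scalar product with $p$ is $Y_p\cdot\mathbf L=1-\cos\Theta$. Also $Y_p$ is parallel to $\mathbf L$, because the forcing in \eqref{eq:Y} is normal to the plane of the ray. For any symmetric envelope with carrier $p_0$ and $\kappa=\omega^{-1/2}$ we obtain, uniformly for all late times,
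\[
\dot\bX_+-\dot\bX_-=\frac{2(1-\cos\Theta)}{\omega}\,\frac{\mathbf L}{|\mathbf L|^2}+\cO(\omega^{-2}).
\]
The two packets therefore leave in different directions whenever the ray is deflected.
\end{remark}

\section{The positive frequency solution}\label{sec:pos}

The estimates of this section are uniform in $t\in\R$. On phase space we use
\[
\tau=v|\xi|,\qquad \nu=\frac{\xi}{|\xi|},\qquad \varpi=1-\nu\nu^T,\qquad \sigma=\ii\nu\times,\qquad \mathsf c=\nabla v\times\nu,\qquad \tau_1=\ii\,\mathsf c\times .
\]
A function $a(x,p)$ is regarded as a symbol by setting $p=\xi/\tau=\n\nu$. Then $\{\tau,a\}=Va$.

\subsection{Reduction to a half-wave equation}

Let $\mathsf a=\frac12\nabla\ln\varepsilon$ and $\sD=hD-\ii h\mathsf a$. Then
\[
\cC u=v\,(hD+\ii h\mathsf a)\times u,\qquad \cC^*u=-\sD\times(vu),\qquad \sD\cdot\cC^*u=0 .
\]
Define $\cL_\varepsilon=\cC^*\cC+(v\,\sD\cdot)^*(v\,\sD\cdot)$, and define $\cL_\mu$ by exchanging $\varepsilon$ and $\mu$. The operator $\cL=\operatorname{diag}(\cL_\varepsilon,\cL_\mu)$ commutes with $\cM$ and equals $\cM^2$ on $(\ker\cM)^\perp$.

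\begin{lemma}\label{lem:symbol}
The Weyl symbols of $\cL_\varepsilon$ and $\cL_\mu$ equal $\tau^2+2h\tau\tau_1$ modulo $h^2S_1$.
\end{lemma}

\begin{proof}
The terms of order $h$ that contain $\mathsf a$ add up to
\[
\ii hv^2\big[(\mathsf a\times)(\xi\times)-(\xi\times)(\mathsf a\times)\big]+\ii hv^2\big[\mathsf a\xi^T-\xi\mathsf a^T\big]=0 .
\]
Without $\mathsf a$, the operator maps $u$ to the vector with components
\[
h^2\big[-\nabla_j(v^2\nabla_ju_i)+\nabla_j(v^2)\nabla_iu_j-\nabla_i(v^2)\nabla_ju_j\big].
\]
Modulo $h^2S_1$ its symbol is $\tau^2+\ii h\big(\xi(\nabla v^2)^T-(\nabla v^2)\xi^T\big)=\tau^2+\ii h(\nabla v^2\times\xi)\times$.
\end{proof}

Let $f$ be a $\C^6$-valued profile. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near the closure of $\tau(\R^3\times\cK)$. By (S3) of Appendix~\ref{app}, $f=\chi(\sqrt\cL)f+\cO(h^\infty)$, so that $\Pi_+f=\chi(\cM)f+\cO(h^\infty)$. Moreover
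\begin{equation}\label{eq:chiM}
\chi(\cM)=\tfrac12\big(\cM\cL^{-1/2}+\cM^2\cL^{-1}\big)\chi(\sqrt\cL)
\end{equation}
has a symbol in $S_1$. Its principal part is $\chi(\tau)$ times the orthogonal projection onto $\{(a,\nu\times a):a\cdot\nu=0\}$. Define
\[
\psi(t)=(e(t),m(t))=\ee^{-\ii t\cM/h}\chi(\cM)f,\qquad \Lambda=\cL_\varepsilon^{1/2},\qquad u=\Lambda^{-1}e .
\]
On the range of $\Pi_+$ we have $\cM=\cL^{1/2}$. Hence
\begin{equation}\label{eq:half}
\ii h\dot e=\Lambda e,\qquad m=\cC u,\qquad \cC^*\cC u=\Lambda^2u,\qquad \sD\cdot e=\sD\cdot u=0 .
\end{equation}

By (S2) and (S3), a symbol that vanishes where $\tau$ is near $\supp\chi$ acts on $e,m,u$ as $\cO(h^\infty)$. We therefore multiply all symbols tacitly by $\chi_0(\tau)$, where $\chi_0\in C_c^\infty(0,\infty)$ equals $1$ near $\supp\chi$, and we ignore derivatives of this factor. With this convention $\Lambda$ and $\Lambda^{-1}$ have the symbols $\tau+h\tau_1$ and $\tau^{-1}-h\tau^{-2}\tau_1$ modulo $h^2S_1$.

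The constraint gives $hD\cdot e=\cO(h)$. So for every matrix symbol $B\in S_L$,
\begin{equation}\label{eq:compress}
\av{e,\Op(B)e}=\av{e,\Op(\varpi B\varpi)e}+\cO(hL),
\end{equation}
and the same holds for $u$. We use this together with
\begin{equation}\label{eq:alg}
\varpi(\ii a\times)\varpi=(a\cdot\nu)\,\sigma,\qquad\text{in particular}\qquad \varpi\tau_1\varpi=0 .
\end{equation}

\subsection{The transport equations}

For a real scalar symbol $a$ we define the energy average and the helicity average
\[
\av{a}_t=\av{e(t),\Op(a)e(t)},\qquad \av{a}^\sigma_t=h\av{e(t),\Op(a\sigma/\tau)e(t)} .
\]

\begin{proposition}\label{prop:transport}
If $a=a(x,p)$ lies in $S_L$, then
\[
\frac{d}{dt}\av a=\av{Va}+\av{Wa}^\sigma+\cO(h^2L^3),\qquad \frac d{dt}\av a^\sigma=\av{Va}^\sigma+\cO(h^2L).
\]
\end{proposition}

\begin{proof}
The derivative of $\av{e,\Op(B)e}$ is the expectation of $\frac\ii h[\Lambda,\Op(B)]$. Since $a$ is scalar, (S2) gives
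\[
\tfrac\ii h[\Lambda,\Op(a)]=\Op\big(Va+h\{\tau_1,a\}\big)+\cO(h^2L^3).
\]
Differentiating $\nu\cdot\mathsf c=0$ gives $\nu\cdot\partial_{x_j}\mathsf c=0$ and $\nu\cdot\partial_{\xi_j}\mathsf c=-\mathsf c_j/|\xi|$. By \eqref{eq:alg},
\[
\varpi\{\tau_1,a\}\varpi=-\frac{\sigma}{|\xi|}\,\mathsf c\cdot\nabla_xa=\frac\sigma\tau\,Wa .
\]
It does not matter here whether $\xi$ or $p$ is held fixed, because $\mathsf c\cdot\nabla\n=0$. The first equation now follows from \eqref{eq:compress}.

For $B=a\sigma/\tau$ we use that $\tau$ is scalar and that $h^2L^3\le hL$. This gives
\[
\tfrac\ii h[\Lambda,\Op(B)]=\Op\Big(\frac\sigma\tau Va+\frac a\tau\big(\{\tau,\sigma\}+\ii[\tau_1,\sigma]\big)\Big)+\cO(hL).
\]
We have $\varpi\{\tau,\sigma\}\varpi=0$ because $\nu\cdot\{\tau,\nu\}=0$, and $\varpi[\tau_1,\sigma]\varpi=[\varpi\tau_1\varpi,\sigma]=0$. Apply \eqref{eq:compress} again.
\end{proof}

\subsection{The densities}

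The densities of $\psi$ are
\[
\cE_\psi=\tfrac12(|e|^2+|m|^2),\qquad \cS_\psi=\n\Re(e\times\bar m),\qquad \cT_\psi=\cE_\psi-\Re(e\bar e^T+m\bar m^T).
\]
Define the differential operator
\[
\cB=\frac v2\,\epsilon_{ijl}\,p_i\big(\partial_{x_j}+(\nabla_j\ell)\,p\cdot\partial_p\big)\partial_{p_l}.
\]
It contains only derivatives of second order.

\begin{proposition}\label{prop:dens}
Let $a=a_0(x)+a_1(x)\cdot p+p\cdot a_2(x)p$, with real coefficients in $S_1$ and $a_2$ symmetric. Then
\begin{gather*}
\int\big(a_0\cE_\psi+a_1\cdot\cS_\psi+\n^2a_2:\cT_\psi\big)dx=\av a+\av{\cB a}^\sigma+\cO(h^2),\\
\int a_0\big(|e|^2-|m|^2\big)dx=\cO(h^2).
\end{gather*}
\end{proposition}

\begin{proof}
We write $\simeq$ for equality up to $\cO(h^2)$. The curl of a symbol is taken at fixed $\xi$.

\emph{Step 1: two identities.} We claim that for a real vector $w\in S_1$ and a real matrix $R\in S_1$,
\begin{align}
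\Re\av{m,\Op(w\times)u}&\simeq\av{\tau^{-1}\nu\cdot w}+\tfrac12\av{\tau^{-1}\nu\cdot\curl(vw)}^\sigma,\label{eq:G1}\\
\Re\av{m,\ii h\Op(R)u}&\simeq-\tfrac12\av{\tr(\varpi R)}^\sigma.\label{eq:G2}
\end{align}
Put $U_i=v\Op(w_i)$. Since $\sD\cdot u=0$,
\[
\big(\cC^*\Op(w\times)u\big)_i=\sD_jU_ju_i-[\sD_j,U_i]u_j .
\]
Pair this with $u$ and take the real part. The symmetric part of the scalar operator $\sD_jU_j$ is $\Op(b)+\cO(h^2)$, with $b=v\,\xi\cdot w$. Modulo $h^2$, the symbol of $\Lambda^{-1}\Op(b)\Lambda^{-1}$ is $b\tau^{-2}-2hb\tau^{-3}\tau_1$. By \eqref{eq:alg} it contributes $\av{\tau^{-1}\nu\cdot w}$. The second term has the matrix symbol $\ii h\nabla_j(vw_i)+\cO(h^2)$, whose Hermitian part is $\frac{\ii h}2\curl(vw)\times$. Now \eqref{eq:compress} and \eqref{eq:alg} give \eqref{eq:G1}.

Next, $m=\Op(\nu\times)e+\cO(h)$. So the left side of \eqref{eq:G2} is $-\frac h2\av{e,\Op(\tau^{-1}(\sigma R+R^T\sigma))e}+\cO(h^2)$. A computation with $2\times2$ matrices on $\nu^\perp$ gives $\varpi(\sigma R+R^T\sigma)\varpi=\tr(\varpi R)\sigma$. This proves \eqref{eq:G2}. Note that antisymmetric matrices $R$ contribute nothing.

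\emph{Step 2: momentum.} We have $\int a_1\cdot\cS_\psi=\Re\av{m,\n a_1\times\Lambda u}$. Modulo $h^2$, the symbol of $(\n a_1\times)\Lambda$ is $(\n\tau a_1)\times{}+\ii hR$, where $R$ is the sum of $\n(a_1\times)(\mathsf c\times)$ and a real antisymmetric matrix. With $w=\n\tau a_1$ we find
\[
\tr(\varpi R)=-\n\,a_1\cdot\mathsf c,\qquad \tau^{-1}\nu\cdot\curl(vw)=\nu\cdot\curl a_1-\n\,a_1\cdot\mathsf c .
\]
Step 1 gives $\int a_1\cdot\cS_\psi\simeq\av{a_1\cdot p}+\frac12\av{\nu\cdot\curl a_1}^\sigma$. This is the claim for $a=a_1\cdot p$.

\emph{Step 3: stress.} Put $A=\n^2a_2$ and $B=\tr A-2A$, so that $2\int A:\cT_\psi=\av{e,Be}+\av{m,Bm}$. In
\[
\Lambda B\Lambda=\tfrac12(\Lambda^2B+B\Lambda^2)-\tfrac12[\Lambda,[\Lambda,B]]
\]
the last term is $\cO(h^2)$, because $\Lambda$ has a scalar principal symbol. By \eqref{eq:half},
\[
2\int A:\cT_\psi\simeq\Re\av{m,(\cC B+B\cC)u}.
\]
The symbol of $\cC$ is $v(\xi+\ii h\mathsf b)\times$ with a real vector $\mathsf b(x)$. Diagonalising $A$ shows that $(\xi\times)B+B(\xi\times)=2(A\xi)\times$. So modulo $h^2$ the symbol of $\cC B+B\cC$ is $(2vA\xi)\times{}+\ii hR$, where $R$ is the sum of $v[\mathbf e_j\times,\nabla_jA]$ and a real antisymmetric matrix. Here $\tr(\varpi R)=-\nu\cdot R\nu=-2v\,\nu\cdot\curl(A\nu)$. Step 1 gives
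\begin{align*}
2\int A:\cT_\psi&\simeq2\av{\nu\cdot A\nu}+\av{\n\,\nu\cdot\curl(v^2A\nu)+v\,\nu\cdot\curl(A\nu)}^\sigma\\
&=2\av{\nu\cdot A\nu}+2\av{\nu\cdot\curl(vA\nu)}^\sigma .
\end{align*}
This is the claim for $a=p\cdot a_2p$.

\emph{Step 4: energy.} Take $A=a_0$, a multiple of the identity, in the last formula. Since $\tr\cT_\psi=\cE_\psi$, we get $\int a_0\cE_\psi\simeq\av{a_0}\simeq\int a_0|e|^2$. This proves both remaining claims.
\end{proof}

\section{Construction of initial data}\label{sec:data}

For an integer $j\ge0$ we put $j'=j+1$ if the profile is symmetric and $j$ is odd, and $j'=j$ otherwise. Thus $1'=k-2$ and $3'=k$.

\begin{lemma}\label{lem:init}
Let $f$ be a profile. Let $b\in S_L$, with $L\le1/\kappa$, be a matrix symbol that vanishes to order $j$ on $\{x_0\}\times(0,\infty)p_0$. Then
\[
\|\Op(b)f\|=\cO((\kappa L)^j),\qquad \av{f,\Op(b)f}=\cO((\kappa L)^{j'}).
\]
Operators with symbols in $S_1$ map profiles to profiles and preserve symmetry. In particular, $e(0)$ is a profile.
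\end{lemma}

\begin{proof}
Rotate so that $p_0$ points along $\mathbf e_3$, and let $w=(x-x_0,\xi_1,\xi_2)$. By condition 2 of Definition~\ref{def:data} we may assume that $b$ is supported in $\{\xi_3>0\}$. Taylor's formula gives $b=\sum_{|\alpha|=j}b_\alpha w^\alpha$ with $b_\alpha\in L^jS_L$. We move the factors $w_i$ to the right one at a time, using
\[
\Op(aw_i)=\Op(a)\Op(w_i)-\tfrac h{2\ii}\Op(\{a,w_i\}).
\]
Each bracket either removes one factor at the cost $hL\le\kappa$, or removes two at the cost $h\le\kappa^2$. The latter also applies when factors are reordered. By condition 1, each factor that reaches $f$ contributes $\kappa$. This proves the first estimate, and the second when $j'=j$.

If $f$ is symmetric, the same argument works with $w=(x-x_0,\xi-\xi_0)$. Let $j$ be odd. Up to $\cO((\kappa L)^{j+1})$ we may replace $\Op(b)$ by the quantisation $B$ of the term of degree $j$ in the Taylor series of $b$ at $w=0$. Both $Bf$ and $B^*f$ are $\cO((\kappa L)^j)$. The reflection of $f_0$ is a unitary involution that anticommutes with $B$. Let $\tilde f$ be the reflected profile, with the sign for which $f-\tilde f=\cO(\kappa)$. Then
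\[
2\av{f,Bf}=\av{f,Bf}-\av{\tilde f,B\tilde f}=\av{f-\tilde f,Bf}+\av{B^*\tilde f,f-\tilde f}=\cO(\kappa(\kappa L)^j).
\]

Finally let $b\in S_1$. The moment bounds are preserved because $[\Op(w_i),\Op(b)]$ has a symbol in $hS_1$. Condition 2 is preserved, with a slightly larger $\cK$, by (S2). In the symmetric case $\Op(b)f=b(x_0,\xi_0)f+\cO(\kappa)$, which gives the parity condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Let $\zeta\in C_c^\infty(\R^3)$ equal $1$ near $x_0$, and set
\begin{equation}\label{eq:construct}
\Psi(0)=\sqrt2\,\Re\cM\big(\zeta\,\cM^{-1}\chi(\cM)f\big).
\end{equation}
This field is smooth, is supported in $\supp\zeta$ and satisfies the constraints. The operator $\cM(1-\zeta)\cM^{-1}\chi(\cM)$ has a symbol in $S_1$ whose expansion vanishes near $x=x_0$. So Lemma~\ref{lem:init} gives $\Psi(0)=\sqrt2\Re\Pi_+f+\cO(h^\infty)$.

For Gaussian beam data we use the following result of \cite[Sections 4.1 and 7]{COS}. We have $\Psi(0)=\Re\varphi(0)+\cO_{L^2}(h^2)$, where $\varphi=h^{-3/4}(\varphi_0+h\varphi_1+h^2\varphi_2)\ee^{\ii\phi/h}$. The amplitudes are smooth, of compact spatial support, and $\varphi_0(0,x_0)\neq0$. On their support $\Im\phi\ge c|x-x(t)|^2$. On the ray, $\phi$ is real, $\dot\phi=-\tau_0$ and $\nabla\phi=\tau_0p(t)$, with a constant $\tau_0>0$. Finally,
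\[
(\ii h\partial_t-\cM)\varphi=h^{-3/4}\sum_{j=0}^3h^jr_j\,\ee^{\ii\phi/h},
\]
where $r_j$ vanishes to order $6-2j$ on the ray.

Give $x-x(t)$ the weight $1$ and $h$ the weight $2$. An amplitude of weight at least $j$ produces a field of norm $\cO(h^{j/2})$. The operator $\cM$ does not lower weights and $\ii h\partial_t-\tau_0$ raises them. At $t=0$, so do $x-x_0$ and $hD-\tau_0p_0$. Up to $\cO(h^{1/2})$, the envelope of $\varphi(0)$ is a Gaussian, which is even. Hence $f=\varphi(0)/\sqrt2$ is a symmetric profile. The residual has weight $6$, so
\[
(\cM-\tau_0)^4\varphi=(\ii h\partial_t-\tau_0)^4\varphi+\cO(h^3)=\cO(h^2).
\]
By the spectral theorem, $\|f-\Pi_+f\|\le\tau_0^{-4}\|(\cM-\tau_0)^4f\|=\cO(h^2)$.
\end{proof}

\section{The long time estimates}\label{sec:long}

From now on $0\le t\le T$ and $\delta(T)\le c_0$, with $c_0$ small. We put
\[
L=\Gamma^3\ee^{\lambda t},\qquad d=d(t)=\kappa L=\delta(t)/\Gamma .
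\]
Then $1+t\le L\le1/\kappa$. Since $\Gamma d\le1$, an error $\cO(d^\infty)$ absorbs any power of $\Gamma$. At a time $s$ we write
\[
y=z-\gamma(s),\qquad \cN_s(y)=V(z)-V(\gamma(s))-V'(\gamma(s))y .
\]

\subsection{Localisation near the ray}

\begin{lemma}\label{lem:loc}
If $b\in S_{1/\kappa}$ vanishes where $|z-\gamma(t)|\le2\Gamma^{-2}\sqrt{d(t)}$, then $\|\Op(b)e(t)\|=\cO(d(t)^\infty)$. The same holds for $m(t)$.
\end{lemma}

\begin{proof}
Fix $t$. For $0\le s\le t$ put
\[
\eta=\sqrt{d(t)},\qquad r(s)=\eta\,\Gamma^{-2}\ee^{-\lambda(t-s)},\qquad \rho(s)=\ee^{-\lambda(t-s)/2},\qquad l(s)=\frac{\sqrt\Gamma}{r(s)}=\frac{\eta\,\ee^{-\lambda s}}{\kappa\sqrt\Gamma}.
\]
Then $l\ge1$, $\kappa l\le\eta$, $hl^2\le\eta^2$ and $\int_0^thl^2\,ds\le\eta^2$. Define the quadratic forms
\[
q_s(y)=\ee^{-2\lambda(t-s)}|F(t,s)y|^2+\int_s^t\rho(s')\,\ee^{-2\lambda(s'-s)}|F(s',s)y|^2\,ds' .
\]
They satisfy $q_t(y)=|y|^2$ and $c\rho(s)|y|^2\le q_s(y)\le C\Gamma|y|^2$. The upper bound follows from \eqref{eq:growth}. For the lower bound, use the first term if $t-s\le1$, and the integral over $[s,s+1]$ otherwise. Along solutions of the Jacobi equation, $q_s$ has the derivative $2\lambda q_s-\rho|y|^2$. So the function $\varrho_s=q_s(z-\gamma(s))/r(s)^2$ satisfies
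\[
-(\partial_s+V)\varrho_s=\frac{\rho|y|^2}{r^2}\,(1-\phi),\qquad \phi=\frac{\nabla q_s(y)\cdot\cN_s(y)}{\rho|y|^2}.
\]
On the set $\{1\le\varrho_s\le2\}$ we have $c/l\le|y|\le Cr\rho^{-1/2}$, and therefore $\Gamma|y|/\rho\le C\eta$. It follows that $|\partial^\alpha\phi|\le C_\alpha\eta|y|^{-|\alpha|}$ there. For small $c_0$, the function $-(\partial_s+V)\varrho_s$ is thus positive on this set, and its square root satisfies the estimates of $S_{l(s)}$.

Choose smooth non-decreasing functions $\varphi_0,\varphi_1,\dots$ that vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$, such that $\sqrt{\varphi_j\varphi_j'}$ is smooth and $\varphi_{j+1}=1$ near $\supp\varphi_j$. Let $a_j=\varphi_j(\varrho_s)\in S_{l(s)}$. Then $(\partial_s+V)a_j^2=-b_j^2$ with a real $b_j\in S_{l(s)}$ supported in $\supp a_j$. By (S2),
\[
\av{a_j^2}_s=\|\Op(a_j)e\|^2+\av{e,R_1e},\qquad \frac d{ds}\av{a_j^2}_s=-\|\Op(b_j)e\|^2+\av{e,R_2e}.
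\]
For every $J$, each $R_i$ is, up to $\cO((hl^2)^J)$, the quantisation of a symbol in $hl^2S_l$ supported in $\supp a_j$. Inserting $\Op(a_{j+1})$ on both sides gives
\[
|\av{e,R_ie}|\le Chl^2\|\Op(a_{j+1})e\|^2+\cO((hl^2)^J).
\]
Lemma~\ref{lem:init} gives $\av{a_j^2}_0=\cO(\eta^\infty)$. So the numbers $N_j=\sup_{s\le t}\|\Op(a_j)e(s)\|^2$ satisfy
\[
N_j\le C_{j,J}\big(\eta^2N_{j+1}+\eta^{2J}\big).
\]
Each $N_j$ is $\cO(1)$, and iteration gives $N_0=\cO(\eta^\infty)$.

At $s=t$ we have $a_0=1$ near $\supp b$, and $hl/\kappa\le\eta$. Hence $\Op(b)e=\Op(b)\Op(a_0)e+\cO(\eta^\infty)=\cO(\eta^\infty)$. The claim for $m=\cC\Lambda^{-1}e$ follows by (S2).
\end{proof}

\subsection{Propagation of averages}

Fix a radial $\zeta\in C_c^\infty(\R^6)$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. Put $\zeta_s=\zeta(z-\gamma(s))$.

\begin{proposition}\label{prop:egorov}
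Let $a\in S_1$ be a real function of $z$. There are functions $a^\flat\in S_L$ and $a^\sharp\in LS_L$ of $z$, independent of the profile, such that
\begin{align}
\av a_t&=\av{a^\flat}_0+\av{a^\sharp}^\sigma_0+\cO(h^2L^3+d^\infty),\label{eq:eg1}\\
\av a^\sigma_t&=\av{a^\flat}^\sigma_0+\cO(h^2L+hd^\infty).\label{eq:eg2}
\end{align}
We have $a^\sharp(z_0)=a'(\gamma(t))Y(t)$. If $a$ vanishes to order $j\ge1$ at $\gamma(t)$, then $a^\flat$ and $a^\sharp$ vanish at $z_0$ to the orders $j$ and $j-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a modified flow.} Put $R(s)=\Gamma\ee^{\lambda(t-s)/2}$ and
\[
\tilde V_s(z)=V(\gamma(s))+V'(\gamma(s))y+\zeta(R(s)y)\,\cN_s(y).
\]
This field equals $V$ on the ball $|y|\le1/(2R(s))$, which contains the ball of Lemma~\ref{lem:loc} at time $s$. Let $\Phi(s_2,s_1)$ be its flow. It maps $\gamma(s_1)$ to $\gamma(s_2)$, with derivative $F(s_2,s_1)$ at that point. We claim that for $|\alpha|\ge1$ and $0\le s_1\le s_2\le t$,
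\begin{equation}\label{eq:flow}
|\partial^\alpha\Phi(s_2,s_1)|\le C_\alpha R(s_2)^{|\alpha|-1}\big(K\ee^{\lambda(s_2-s_1)}\big)^{|\alpha|}\qquad\text{on }\R^6 .
\end{equation}
The derivatives of order $i$ of $\zeta(Ry)\cN_s$ are $\cO(R^{i-2})$, and $\int_0^tK/R\,ds\le2$. So the case $|\alpha|=1$ follows from \eqref{eq:growth} and Gronwall's lemma. For $|\alpha|\ge2$, differentiate the flow equation and use Duhamel's formula and induction. The result is bounded by a constant times
\[
\int_{s_1}^{s_2}K\ee^{\lambda(s_2-s)}R(s)^{|\alpha|-2}\big(K\ee^{\lambda(s-s_1)}\big)^{|\alpha|}ds\le\frac K\lambda R(s_2)^{|\alpha|-2}\big(K\ee^{\lambda(s_2-s_1)}\big)^{|\alpha|}.
\]
Since $K/\lambda\le R(s_2)$, this proves \eqref{eq:flow}.

\emph{Step 2: transported observables.} For $s\le s'$ let $U_{s,s'}b=\zeta_s\cdot b\circ\Phi(s',s)$. By \eqref{eq:flow} and the chain rule, $U_{s,s'}$ maps $S_l$ to $S_{lK\ee^{\lambda(s'-s)}}$ whenever $l\ge R(s')$. We start from $a\in S_{R(t)}$ and apply such a map at most twice. At time $s$ we then stay in the class $S_{L_s}$, where $L_s=\Gamma^2\ee^{\lambda(t-s)}$. Note that $L=\Gamma L_0$.

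Let $b\in S_l$ with $l=\Gamma K\ee^{\lambda(t-s')}$. The function $(\partial_s+V)U_{s,s'}b$ lies in $L_sS_{L_s}$ and vanishes for $|y|\le1/(2R(s))$. The function $U_{s',s'}b-b$ vanishes for $|y|\le\frac12$. We integrate Proposition~\ref{prop:transport} and apply Lemma~\ref{lem:loc} at each time. For every $J\ge3$ this gives
\begin{equation}\label{eq:sig}
\av b^\sigma_{s'}=\av{U_{0,s'}b}^\sigma_0+\cO\big(h^2L+h\Gamma L_{s'}d(s')^J\big).
\end{equation}
With $a^\flat=U_{0,t}a$, this contains \eqref{eq:eg2}. In the same way,
\[
\av a_t=\av{a^\flat}_0+\int_0^t\av{WU_{s,t}a}^\sigma_s\,ds+\cO(h^2\Gamma L_0^3+d^\infty).
\]
Apply \eqref{eq:sig} with $s'=s$ and $b=L_s^{-1}WU_{s,t}a$. The errors integrate to $\cO(h^2L^2+\Gamma^6d^J)$. This proves \eqref{eq:eg1} with
\[
a^\sharp=\int_0^tU_{0,s}WU_{s,t}a\,ds .
\]
The orders of vanishing can be read off from these formulas. Finally $a^\sharp(z_0)=a'(\gamma(t))\int_0^tF(t,s)W(\gamma(s))\,ds$, which is $a'(\gamma(t))Y(t)$.
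\end{proof}

Call a real function $a(z)$ \emph{admissible} if it and each of its derivatives are $\cO(1)$ on the unit ball around $\gamma(t)$. For such $a$ we put
\[
[a]=\av{\zeta_ta}_t+\av{\zeta_t\cB a}_t^\sigma .
\]

\begin{corollary}\label{cor:mom}
Let $a$ be admissible and vanish to order $j\in\{1,2,3\}$ at $\gamma(t)$. Then $[a]=\cO(d^{j'})$ and $\av{\zeta_ta}^\sigma_t=\cO(hd^{k-2})$.
\end{corollary}

\begin{proof}
The second bound follows from \eqref{eq:eg2} and Lemma~\ref{lem:init}. By \eqref{eq:eg1} and the same lemma,
\[
\av{\zeta_ta}_t=\cO(d^{j'}+hLd^{j-1}+h^2L^3)=\cO(d^{j'}),
\]
because $hL\le d^2$ and $h^2L^3\le d^4$. The term $\av{\zeta_t\cB a}^\sigma$ is always $\cO(h)=\cO(d^2)$. For $j=3$ the function $\cB a$ vanishes at $\gamma(t)$, so this term is $\cO(hd^{k-2})=\cO(d^k)$.
\end{proof}

\section{Approximation of exact solutions and proof of main results}\label{sec:proofs}

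Let $\Psi$ be the solution with wave packet initial data. The evolution is unitary and commutes with complex conjugation, so
\begin{equation}\label{eq:close}
\Psi(t)=\sqrt2\,\Re\psi(t)+\cO_{L^2}(h^2)\qquad\text{uniformly in }t.
\end{equation}
For $a=a_0(x)+a_1(x)\cdot p+p\cdot a_2(x)p$ we define
\[
I(a)=\int\big(a_0\cE+a_1\cdot\cS+\n^2a_2:\cT\big)dx .
\]
Then $I(1)=\bE$, $I(z)=\bE Z$ and $I\big((z-Z)(z-Z)^T\big)=\bE G$.

\begin{lemma}\label{lem:real}
Suppose that $a_0,a_1,a_2$ and each of their derivatives are $\cO(1+|x-x(t)|^2)$. Then at time $t$
\[
I(a)=[a]+\cO(h^2+d^\infty),\qquad \int a_0\big(\varepsilon|E|^2-\mu|H|^2\big)dx=\cO(h^2+d^\infty).
\]
Moreover $\av1^\sigma_t=\bH+\cO(h^2(1+t))$.
\end{lemma}

\begin{proof}
By \eqref{eq:close} and Lemma~\ref{lem:loc}, the energy in $\{|x-x(s)|\ge\frac12\}$ at time $s$ is $\cO(h^4+d(s)^J)$ for every $J$. By finite speed of propagation, the energy in $\{|x-x(t)|\ge\frac12+2v_*(t-s)\}$ at time $t$ is therefore $\cO(h^4+d(t)^J\ee^{-J\lambda(t-s)})$. The field vanishes for $|x-x(t)|\ge C+2v_*t$. Integrating over the radius, we get
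\[
\int_{|x-x(t)|\ge1/2}(1+|x-x(t)|^2)\,\cE\,dx=\cO\big(h^4(1+t)^2+\Gamma^2d^J\big)=\cO(h^2+d^{J-2}).
\]
So we may cut off the coefficients near $x(t)$ and assume that they lie in $S_1$.

Each integral is then of the form $\av{\Psi,B\Psi}$ with a real symmetric matrix $B(x)\in S_1$. By \eqref{eq:close} it equals $\av{\psi,B\psi}+\Re\av{\bar\psi,B\psi}+\cO(h^2)$. Choose a real $b(z)\in S_1$, equal to $1$ near $\gamma(t)$ and supported in $\{p\cdot p(t)>0\}$. Up to $\cO(d^\infty)$ we have $\psi=\Op(b)\psi$ and $\bar\psi=\Op(b(x,-p))\bar\psi$. The two symbols have disjoint supports, so $\av{\bar\psi,B\psi}=\cO(d^\infty)$. The first two claims now follow from Proposition~\ref{prop:dens} and Lemma~\ref{lem:loc}.

The operator $\curl(-\Delta)^{-1}=h\Op(\sigma/|\xi|)$ is real and symmetric. By Hardy's inequality it is bounded in $L^2$ on functions with a fixed compact support. So in \eqref{eq:H} we may replace $\sqrt{\n\varepsilon}E$ by $\sqrt2\Re w$ at the cost $\cO(h^2)$, where $w$ is $\sqrt\n\,e(0)$ times a spatial cutoff. Since $w$ is a profile, $w$ and $\bar w$ have frequencies in opposite half-spaces, and the cross term is $\cO(h^\infty)$. As $\n/|\xi|=1/\tau$, we obtain $\bH=\av1^\sigma_0+\cO(h^2)$. Proposition~\ref{prop:transport} gives the claim at time $t$.
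\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: expansion about the centroid.} Corollary~\ref{cor:mom} and Lemma~\ref{lem:real} give
\[
|Z-\gamma(t)|=\cO(d^{k-2}),\qquad |G|=\cO(d^2).
\]
We claim that for every admissible $a$,
\begin{equation}\label{eq:expand}
[a]=\bE\big(a(Z)+\tfrac12a''(Z):G\big)+\cO(d^k),\qquad \av{\zeta_ta}^\sigma=\bH\,a(Z)+\cO(d^k).
\end{equation}
Let $\tilde a$ be the Taylor polynomial of degree two of $a$ at $\gamma(t)$. Then $[a-\tilde a]=\cO(d^k)$, and
\[
[\tilde a]=I(\tilde a)+\cO(d^4)=\bE\big(\tilde a(Z)+\tfrac12\tilde a'':G\big)+\cO(d^4).
\]
Replacing $\tilde a$ by $a$ on the right costs $\cO(|Z-\gamma|^3+|Z-\gamma||G|)=\cO(d^k)$. For the second formula, apply Corollary~\ref{cor:mom} to $a-a(\gamma(t))$ and use Lemma~\ref{lem:real}, which also shows that $\bH=\cO(h)$.

\emph{Step 2: proof of \eqref{eq:sysX}--\eqref{eq:sysM}.} Fix $t$ and freeze $Z=Z(t)$. Let $a$ be a component of $z$, or of $(x-\bX)(z-Z)^T$. It has degree at most one in $p$. So \eqref{eq:balance} and Lemma~\ref{lem:real} give
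\[
\frac d{dt}I(a)=I(Va)+\frac14\int\partial_pa\cdot\nabla\ln(\varepsilon/\mu)\,\big(\varepsilon|E|^2-\mu|H|^2\big)dx=[Va]+\cO(d^4).
\]
The left side is the corresponding component of $\bE\dot Z$ or $\bE\dot G$; freezing $Z$ makes no difference because $I(z-Z)=0$. By \eqref{eq:expand},
\[
[V]=\bE\big(V(Z)+\tfrac12V''(Z):G\big)+\cO(d^k),\qquad [V(z-Z)^T]=\bE\,V'(Z)G+\cO(d^k).
\]
This gives \eqref{eq:compact} with error $\cO(d^k)$, except for the block of $\bT$.

\emph{Step 3: proof of \eqref{eq:sysT}.} Let $a=p\cdot Ap$ with a constant symmetric matrix $A$. Then $Wa=0$, $\cB a=(\nabla v\times p)\cdot Ap$ and $Va=-2\n\,p\cdot A\nabla v$. Consequently
\begin{align*}
V\cB a&=-v^2\big(p\times(\nabla^2v)p\big)\cdot Ap-\n\,(\nabla v\times p)\cdot A\nabla v,\\
\cB Va&=-p\cdot\curl(A\nabla v)-\n\,(\nabla v\times p)\cdot A\nabla v .
\end{align*}
Since $p\cdot\curl(A\nabla v)=A:(p\times)\nabla^2v$, the difference is $V\cB a-\cB Va=A:\Xi$. Define
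\[
\tilde\bT_{ij}=\av{p_ip_j}+\av{\cB(p_ip_j)}^\sigma-\bP_i\bP_j/\bE .
\]
Lemmas~\ref{lem:loc} and~\ref{lem:real} show that $\tilde\bT=\bT+\cO(d^4)$. By Step 2, $\dot\bP=[\nabla\ell]+\cO(d^4)$. So Proposition~\ref{prop:transport} gives
\[
\frac d{dt}\tilde\bT=2\sym\big[\nabla\ell\,(p-\bP/\bE)^T\big]+\av{\zeta_t\Xi}^\sigma+\cO(d^4).
\]
Now \eqref{eq:expand} yields \eqref{eq:sysT} with error $\cO(d^k)$. This proves part 1.

\emph{Step 4: comparison with the exact solution of the system.} Replace $\bT$ by $\tilde\bT$ in $G$, and put $\Delta Z=Z-Z^*$, $\Delta G=G-G^*$. Initially $\Delta Z=0$ and $\Delta G=\cO(d(0)^4)$. As long as $|\Delta Z|\le d$ and $|\Delta G|\le d^2$, we have
\begin{align*}
\tfrac d{dt}\Delta Z&=V'(\gamma)\Delta Z+\cO\big(d|\Delta Z|+|\Delta G|+d^k\big),\\
\tfrac d{dt}\Delta G&=V'(\gamma)\Delta G+\Delta G\,V'(\gamma)^T+\cO\big(d|\Delta G|+d^2|\Delta Z|+d^k\big).
\end{align*}
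Let $A_1$ and $A_2$ be the suprema of $|\Delta Z|/d^k$ and $|\Delta G|/d^k$ over such an interval. Since $k\ge3$,
\[
\int_0^tK^2\ee^{2\lambda(t-s)}d(s)^k\,ds\le\Gamma d(t)^k .
\]
Duhamel's formula and \eqref{eq:growth} therefore give
\[
A_1\le C\Gamma\big(d(T)A_1+A_2+1\big),\qquad A_2\le C\Gamma\big(d(T)A_2+d(T)^2A_1+1\big).
\]
As $\Gamma d(T)\le c_0$ is small, $A_2\le C\Gamma$ and $A_1\le C\Gamma^2$. Thus $|\Delta Z|\le Cc_0^2d$ and $|\Delta G|\le Cc_0d^2$, and by continuity the interval extends to $[0,T]$. Finally $\Gamma^2d^k\le\delta^k$. \qed

\subsection{Proof of Theorem~\ref{thm:hall}}

Apply Proposition~\ref{prop:egorov} to the components of $a=\zeta_t\,(z-\gamma(t))$. Since $\cB z=0$, Lemmas~\ref{lem:real} and~\ref{lem:init} give, for each of the two packets,
\begin{equation}\label{eq:centroid}
\bE\,(Z(t)-\gamma(t))=\av{a^\flat}_0+\bH\,Y(t)+\cO(hLd^{k-2}+d^\infty).
\end{equation}
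Here we used $h^2L^3\le hLd^2$. It remains to compare the terms $\av{a^\flat}_0$.

By \eqref{eq:chiM}, $e_\pm(0)=\Op(q)(g\mathbf a_\pm)$. The symbol $q\in S_1$ is the same for both signs, and equals $\varpi+\cO(h)$ for $\xi$ near $\cK$. For a real scalar $b\in S_L$, the operator $\Op(q)^*\Op(b)\Op(q)$ acts on $g\mathbf a_\pm$, up to $\cO(h^2L^2)$, with the symbol
\[
b\,\varpi+h\,b\,q_1+\frac h{2\ii}\,[\partial_{\xi_j}\varpi,\varpi]\,\partial_{x_j}b,
\]
where $q_1\in S_1$ does not depend on $b$. The first term has the same expectation for both signs, because $\varpi$ is real symmetric and $\mathbf a_-=\overline{\mathbf a_+}$. Taking $b=1$ gives $\bE_+-\bE_-=\cO(h)$.

Now take $b=a^\flat$, which vanishes at $z_0$. The function $\overline{\mathbf a_\pm}\cdot[\partial_{\xi_j}\varpi,\varpi]\mathbf a_\pm$ also vanishes for $\xi\in(0,\infty)p_0$, because $\varpi\mathbf a_\pm=\mathbf a_\pm$ there. Lemma~\ref{lem:init}, applied to $g$, shows that the two values of $\av{a^\flat}_0$ differ by $\cO(hLd^{k-2})$. Each of them is $\cO(d^{k-2})$. Divide \eqref{eq:centroid} by $\bE_\pm$ and subtract. This gives \eqref{eq:hall}, since $hL=d/(\omega\kappa)$.

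Finally, up to $\cO(h)$, the numbers $\bE_\pm$ and $\pm\bH_\pm/h$ are the expectations in $g$ of the symbols $\overline{\mathbf a_\pm}\cdot\varpi\mathbf a_\pm$ and $\pm\tau^{-1}\overline{\mathbf a_\pm}\cdot\sigma\mathbf a_\pm$. On $\{x_0\}\times(0,\infty)p_0$ these equal $1$ and $|p_0|/|\xi|$. So $\mathfrak s$ is comparable to $h$ by Lemma~\ref{lem:init}. If $g$ is symmetric with carrier $p_0$, both symbols equal $1$ at $(x_0,p_0)$. The parity argument in the proof of that lemma uses only vanishing at this point, so both expectations are $1+\cO(\kappa^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

Theorems~\ref{thm:main} and~\ref{thm:hall} cover $[0,T_0]$, where $\delta=\cO(\kappa)$. Let $\cM_0$ be the Maxwell operator on $\R^3$ with the constant coefficients of $\Omega$, and let $v_0$ be the value of $v$ on $\Omega$. Choose $\beta_1\in C_c^\infty(\Omega)$ equal to $1$ near $x(T_0)$, and $\beta_2\in C_c^\infty(\{\xi\cdot\mathbf n>0\})$ equal to $1$ near $(\supp\chi_0)\,p(T_0)$. Put
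\[
\varphi(s)=\ee^{-\ii s\cM_0/h}\chi_0(\cM_0)\,\beta_2(hD)\,\beta_1\,\psi(T_0).
\]
By (S3) and \eqref{eq:chiM}, the symbols of $\chi_0(\cM_0)$ and $\chi_0(\cM)$ have the same expansion over $\Omega$. So Lemma~\ref{lem:loc} gives $\varphi(0)=\psi(T_0)+\cO(h^\infty)$.

The Fourier integral for $\varphi(s,x)$ has the phase $(x-x')\cdot\xi-sv_0|\xi|$, with $x'\in\supp\beta_1$ and $\xi\in\supp\beta_2$. Let $x\notin\Omega$ and $s\ge0$. The $\xi$-gradient of the phase has $\mathbf n$-component at most $-c(1+s)$, and length at least $|x|-C(1+s)$. Its length is therefore at least $c(1+s+|x|)$. Integration by parts shows that $\varphi(s)$ is $\cO(h^\infty(1+s)^{-2})$ in $H^1(\R^3\setminus\overline\Omega)$. The coefficients of $\cM-\cM_0$ vanish on $\Omega$. So Duhamel's formula and \eqref{eq:close} give
\[
\Psi(T_0+s)=\sqrt2\,\Re\varphi(s)+\cO_{L^2}(h^2)\qquad\text{uniformly in }s\ge0 .
\]

The field $\Re\varphi$ solves Maxwell's equations, including the constraints, in a homogeneous medium. Its momentum is therefore conserved. Since $\bP$ and $\bE\dot\bX=\int v^2\cS$ are bounded quadratic forms in $\Psi$,
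\[
\bP(t)=\bP(T_0)+\cO(h^2),\qquad \bE\dot\bX(t)=v_0^2\,\bP(T_0)+\cO(h^2)\qquad(t\ge T_0).
\]
For large $\omega$ and $t\ge T_0$, both $Z^*$ and $Y$ solve $\dot x=v_0^2p$, $\dot p=0$ exactly. The estimates follow by integrating from $T_0$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

We take $\varepsilon=\mu=\ee^{\ell(x_1)}$ with $\ell(0)=0$, and $z_0=(0,\mathbf e_3)$. Let
\[
f=g\,(\mathbf e_1,\mathbf e_2),\qquad g=\kappa^{-3/2}\ee^{\ii\omega x_3}\,\mathsf g(x/\kappa),
\]
with a real Schwartz function $\mathsf g$ of norm $1$. Define the data by \eqref{eq:construct}, with a radial cutoff of small support. Then $\psi(0)=f+\cO(\kappa)$, and \eqref{eq:close} holds with error $\cO(h^\infty)$. Both $\psi(0)$ and $f$ are profiles, so at $t=0$
\begin{equation}\label{eq:ex}
\int x_1^j\,\cE\,dx=\kappa^j\int x_1^j\,\mathsf g^2\,dx+\cO(\kappa^{j+1}).
\end{equation}

\emph{Part 1.} Let $\ell=x_1^{k+1}/(k+1)$ on the support of the data. Choose $\mathsf g$ with $\int x_1\mathsf g^2=0$ and $\int x_1^k\mathsf g^2\ne0$, taking it even if $k=4$. By \eqref{eq:balance}, $\dot\bP_1(0)=\int x_1^k\cE$, whose size is comparable to $\kappa^k$ by \eqref{eq:ex}. On the other hand $\bX_1(0)=\cO(\kappa^2)$. So the right side of \eqref{eq:sysP} is $\cO(\kappa^{2k-2})=o(\kappa^k)$.

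\emph{Part 2.} Let $\ell\ge0$ be even and equal to $x_1^2/2$ near $0$, and let $\mathsf g$ be a radial Gaussian. The ray is the $x_3$-axis. The Jacobi equation is $\dot x=p$, $\dot p=x_1\mathbf e_1$, so \eqref{eq:growth} holds with $\lambda=1$. The reflection $x_1\mapsto-x_1$, acting on $E$ as a vector and on $H$ as a pseudovector, changes the sign of the data. Hence $\bX_1(0)=\bP_1(0)=\bH=0$. The solution of \eqref{eq:sys} then has $\bX_1^*=0$, constant $\bP^*$, and
\[
\dot\bQ^*_{11}=\dot\bT^*_{11}=2\bM^*_{11},\qquad \dot\bM^*_{11}=\bQ^*_{11}+\bT^*_{11},\qquad \dot\bX^*_3=\frac{\bP_3^*}{\bE}\Big(1-\frac{\bQ_{11}^*}{\bE}\Big).
\]
We have $\cB(x_1+p_1)^2=0$, and $p_1-\xi_1$ vanishes to order two at $(0,\mathbf e_3)$. By Lemma~\ref{lem:real} and the proof of Lemma~\ref{lem:init}, at $t=0$
\[
\bQ_{11}+2\bM_{11}+\bT_{11}=\|(x_1+hD_1)g\|^2+\cO(\kappa^3)\ge\|x_1g\|^2+\cO(\kappa^3),
\]
where we used that $\mathsf g$ is real. Solving the linear equations gives $\bQ^*_{11}(t)\ge c\kappa^2\ee^{2t}-C\kappa^2$. Since $\bE$ and $\bP_3^*$ tend to $1$, there is $C'$ such that $\dot\bX_3^*\le-3$ for $t\ge t_1=\ln(1/\kappa)+C'$. The true centroid satisfies $|\dot\bX|\le v_*=1$. Hence $|\bX-\bX^*|\ge1$ at $t_1$ or at $t_1+1$. \qed

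\appendix

\section{The semiclassical calculus}\label{app}

We use the Weyl quantisation and the Poisson bracket
\[
\Op(a)u(x)=\frac1{(2\pi h)^3}\iint\ee^{\ii(x-x')\cdot\xi/h}a\Big(\frac{x+x'}2,\xi\Big)u(x')\,dx'd\xi,\qquad \{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b .
\]
For $1\le L\le h^{-1/2}$, the class $S_L$ consists of the families of scalar or matrix valued functions with $|\partial^\alpha a|\le C_\alpha L^{|\alpha|}$. The bounds below depend only on finitely many of the $C_\alpha$.

\begin{itemize}
\item[(S1)] If $a\in S_L$, then $\Op(a)=\cO(1)$ on $L^2$, and $\Op(a)^*=\Op(a^*)$.
\item[(S2)] If $a\in S_L$ and $b\in S_{L'}$, then for every $J$, in operator norm,
\[
\Op(a)\Op(b)=\sum_{j<J}\frac1{j!}\Big(\frac h{2\ii}\Big)^j\Op\Big((\partial_\xi\cdot\partial_{x'}-\partial_x\cdot\partial_{\xi'})^ja(x,\xi)b(x',\xi')\big|_{x'=x,\,\xi'=\xi}\Big)+\cO\big((hLL')^J\big).
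\]
For $L=L'=1$ the remainder has a symbol in $h^JS_1$. If $a$ or $b$ is scalar, the terms with even $j$ cancel in the commutator.
\item[(S3)] Let $\cL$ be one of the elliptic operators of Lemma~\ref{lem:symbol}, and let $g\in C_c^\infty(\R)$. Then $g(\cL)=\Op(b)$, where $b\sim\sum h^jb_j$ in $S_1$, with rapid decay in $\xi$. Here $b_0=g(\tau^2)$ and $b_1=2g'(\tau^2)\tau\tau_1$. For $j\ge1$, $b_j$ is a finite sum of the functions $g^{(i)}(\tau^2)$, $i\ge1$, multiplied by universal polynomials in the terms of the symbol of $\cL$ and their derivatives.
\end{itemize}

Statements (S1) and (S2) are the Calder\'on--Vaillancourt theorem and the composition theorem \cite[Chapter 4]{Zw}. To obtain this form of the remainder, rescale $x$ and $\xi$ by $h^{1/2}$. Taylor's formula expresses the remainder as a continuous bilinear function of the derivatives of order $J$ of the two symbols, and after rescaling these have the sizes $(h^{1/2}L)^J$ and $(h^{1/2}L')^J$. Statement (S3) is the functional calculus of \cite[Chapter 8]{DS}, whose proof applies unchanged to systems with a scalar principal symbol.

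\end{document}
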